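# Hanbury Brown–Twiss signature of transverse condensation in an interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose gas in a long, thin trap can condense across the trap while staying thermal along it. RuGway *et al.* detected this state through Hanbury Brown–Twiss correlations and interpreted it with ideal-gas theory. Here we derive the state and its correlation signature from the many-body Hamiltonian with repulsive interactions. We assume that the transverse level spacing is small compared with the temperature and large compared with the interaction energy per atom. The transverse condensate fraction then follows the ideal-gas law, with an error that is uniform in the aspect ratio. In a long trap, the bunching amplitude seen by a detector without transverse resolution steps from 1 to 2 at the critical temperature. Below that temperature the correlation function is flat across the cloud, even when the condensed fraction is small.

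---

Confinement changes the way a Bose gas orders. In three dimensions a single mode becomes macroscopically occupied at low temperature, whereas in one dimension thermal phase fluctuations prevent long-range order. A highly elongated trap supports a state between the two, in which atoms collect in the transverse ground state but spread over many axial modes. Van Druten and Ketterle predicted this transverse condensate for the ideal gas [1], where it is a form of generalized condensation [2].

RuGway *et al.* [3] observed it through a growing transverse Hanbury Brown–Twiss (HBT) correlation length and a bunching amplitude close to 2. They also found that ideal-gas theory does not describe the axial correlations of their coldest cloud. Interactions have been included in the transverse ground state alone [4] and in classical-field simulations [5]. Axial bunching has been calculated for one-dimensional gases by assuming a finite correlation length and a local density approximation [6,7].

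Rigorous results cover elongated traps at zero temperature [8] and generalized condensation in one-dimensional traps [9]. At positive temperature in three dimensions they cover ordinary condensation in a trap of fixed shape [10], counting statistics of the mean-field gas on a torus [11], and condensation of homogeneous dilute hard spheres [12]. None of these treats the transverse transition in a trap of unbounded aspect ratio. Interactions are not a small correction there. Below the transition, the chemical potential of the ideal gas in a long trap is exponentially small in $(k_BT/\hbar\omega_\perp)^2$, so a very weak repulsion already reshapes the condensed band.

Here we prove that transverse condensation and its HBT signature survive repulsive interactions, and that the signature becomes a step. We set $\hbar=m=k_B=\omega_\perp=1$, $\beta=1/T$ and $\epsilon=\omega_z/\omega_\perp\le1$. One atom has the Hamiltonian
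$$h=h_\perp+\tfrac12(p^2+\epsilon^2z^2),$$
where $p$ is the axial momentum and $h_\perp$ is the transverse oscillator with spectrum $0,1,2,\dots$ Let $P$ project on the ground state $\varphi>0$ of $h_\perp$, and let $Q=1-P$.

The pair potential $v\ge0$ is continuous, even and of finite range, with $v(0)>0$. The gas is in the grand canonical state $\Gamma=e^{-\beta\mathcal H}/Z$, where $\mathcal H$ is the full Hamiltonian $H$ minus $\mu$ times the atom number, and $\mu$ fixes the mean number $N$. With $g=\int v$, our parameters are
$$\tau=\frac{T}{T^{(0)}_{\rm 3D}},\qquad T^{(0)}_{\rm 3D}=\Big[\frac{N\epsilon}{\zeta(3)}\Big]^{1/3},\qquad \chi=gN\epsilon,\qquad \eta=\chi^{2/3}+\epsilon+T^{-1/2}. \tag{1}$$
In ordinary units $\chi=4\pi N(a_{\rm B}/l_\perp)(\omega_z/\omega_\perp)$, with $a_{\rm B}$ the Born scattering length and $l_\perp$ the transverse oscillator length. This is the usual measure of interaction strength in a cigar-shaped trap [13].

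As in Ref. [3], we consider momentum correlations integrated over the cloud. Let $\gamma$ and $\gamma_2$ be the one- and two-body density matrices, and $n(k)$ the axial momentum density. Define
$$\Lambda_\Delta(M)={\rm Tr}[\delta(p_1-p_2-\Delta)M],\qquad \mathcal G=\Lambda_0(\gamma_2),\qquad \mathcal D=\Lambda_0(\gamma\otimes\gamma)=\int n(k)^2dk. \tag{2}$$
A detector without transverse resolution measures the bunching amplitude $B=\mathcal G/\mathcal D$. One that also resolves the transverse momentum difference measures $g^{(2)}(\Delta_\perp)=B\,\pi_{\mathcal G}(\Delta_\perp)/\pi_{\mathcal D}(\Delta_\perp)$. Here $\pi_{\mathcal G}$ and $\pi_{\mathcal D}$ are the probability densities of $\Delta_\perp$ among the pairs counted in $\mathcal G$ and $\mathcal D$.

We obtain three results. In the first two, $\tau>0$ is fixed, $\eta$ is sufficiently small, and all constants depend only on $\tau$.

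**(A)** The transverse condensate fraction is
$$\frac{{\rm Tr}\,P\gamma}{N}=\max(1-\tau^3,0)+O(\eta). \tag{3}$$

**(B)** If $\tau>1$, then $B=1+O(1/T)$. If $\tau<1$, only a fraction $O(\eta)$ of the pairs counted in $\mathcal G$ or $\mathcal D$ contain a transversely excited atom, and
$$\int\Big|\frac{g^{(2)}(\Delta_\perp)}{B}-1\Big|\,\pi_{\mathcal D}\,d^2\Delta_\perp=O(\eta^{1/2}). \tag{4}$$

**(C)** Fix any $v$, $T\ge1$ and $N\epsilon$, and let $\epsilon\to0$. The largest eigenvalue of $\gamma$ stays bounded. Write $\gamma_P(k,k')$ for the momentum kernel of $P\gamma P$ and $n_P$ for its diagonal. For each fixed $q$,
$$\Lambda_{\epsilon q}\big((P\otimes P)\gamma_2\big)=\int dk\,\big[n_P(k)n_P(k+\epsilon q)+|\gamma_P(k,k+\epsilon q)|^2\big]+o(N^2). \tag{5}$$

Equation (5) is the Siegert relation, and it needs no weak-coupling assumption. We show below that $\mathcal D\ge cN^2$ for $\tau<1$. Combining this with (B) and with Eq. (5) at $q=0$ gives our main conclusion:
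$$\limsup_{\epsilon\to0}|B-2|\le C(\chi^{2/3}+T^{-1/2})\quad(\tau<1),\qquad |B-1|\le \frac CT\quad(\tau>1). \tag{6}$$

One elementary property of $v$ is used throughout. If $U$ and $V$ are the trap and interaction energies of $n$ atoms, then $V+U/2\ge\lambda n-C_\lambda$ for every $\lambda$. Indeed, distant atoms pay trap energy, while atoms near the centre pay an interaction energy quadratic in their number. Thus $\Gamma$ exists for every $\mu$. By the Feynman–Kac formula, $\gamma$ and $\gamma_2$ have continuous, non-negative position kernels with Gaussian tails.

We begin with (A), comparing free energies as in Ref. [10]. For $s>0$ and $|t|\le\frac12$, the oscillator spectrum gives
$${\rm Tr}\,Qe^{-s(h+t)}=\frac1{\epsilon s^3}+O\Big(\frac1{\epsilon s^2}\Big),\qquad {\rm Tr}\,Pe^{-sh}\le\frac1{\epsilon s}.$$
Let $\Omega_0(\nu,t)=T\,{\rm Tr}\ln(1-e^{-\beta(h+\nu+tQ)})$, and let $\mathcal N(\nu)=\partial_\nu\Omega_0(\nu,0)$ be the ideal-gas atom number. Summing over $s=j/T$, $j\ge1$, we find for all $\nu\ge1/T$ that
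$$\mathcal N(\nu)\ \text{ and }\ \partial_t\Omega_0(\nu,t)\ \text{ both equal }\ \frac{T^3}{\epsilon}\big[{\rm Li}_3(e^{-\beta\nu})+O(1/T)\big]. \tag{7}$$

For $N\le N'\le2N$, let $\nu'$ be the larger of $1/T$ and the root of $\mathcal N(\nu')=N'$. Our trial state is the ideal gas at chemical potential $-\nu'$, displaced by a coherent amplitude that carries the remaining $N'-\mathcal N(\nu')$ atoms. The amplitude is $\varphi$ times an axial Gaussian of rms length $\sigma/\epsilon$, with $\sigma=\chi^{1/3}+\epsilon^{1/2}$. It costs $\epsilon^2/8\sigma^2+\sigma^2/2\le C\eta$ per atom and leaves the entropy unchanged.

The coherent part of the trial density $\rho$ is at most $CN\epsilon/\sigma$. The thermal part is at most $\sum_je^{-j\beta\nu'}(1+T/j)(T/j)^{1/2}\le CT^{3/2}$. Wick's theorem bounds the interaction energy by $g\int\rho^2\le CN(\chi/\sigma+\chi T^{-3/2})$. The trial free energy therefore satisfies
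$$F'\le\Omega_0(\nu',0)-\nu'N'+C\eta N. \tag{8}$$

Conversely, since $v\ge0$, the true free energy $F={\rm Tr}\,H\Gamma-TS(\Gamma)$ obeys
$$F\ge\Omega_0(\nu',t)-\nu'N-t\,{\rm Tr}\,Q\gamma. \tag{9}$$
For $N'=N$ we have $F\le F'$. Taking $t=\pm\frac12$ and using Eq. (7) gives ${\rm Tr}\,Q\gamma=\mathcal N(\nu')+O(\eta N)=N\min(1,\tau^3)+O(\eta N)$, which proves (A).

For $N'>N$, the variational principle gives $F-\mu N\le F'-\mu N'$. Equations (8) and (9) at $t=0$ then yield $\mu\le-\nu'+C\eta N/(N'-N)$. We choose $N'=2N$ in general, and $N'=N\min[2,(1+\tau^3)/2]$ when $\tau>1$. This gives
$$\mu\le C\eta\ \text{ always},\qquad \mu\le-cT\ \text{ if }\tau>1. \tag{10}$$

We now turn to (B). Write $M\preceq M'$ if the position kernel of $M'-M$ is non-negative, and put $K=e^{-\beta(h-\mu)}$. Dropping the interactions of one atom in the Feynman–Kac formula shows that the field operator $\Psi$ satisfies
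$$\Psi(x)e^{-\beta\mathcal H}\preceq\int dy\,K(x,y)\,e^{-\beta\mathcal H}\Psi(y).$$
Multiply on the left by $\Psi^\dagger$ or by $\Psi^\dagger\Psi^\dagger\Psi$, take the trace, move $\Psi(y)$ around it, and normal order. With $X$ the exchange of two atoms, the result is $\gamma\preceq K(1+\gamma)$ and $\gamma_2\preceq(K\otimes1)[\gamma_2+(1\otimes\gamma)(1+X)]$. After $m$ iterations,
$$\gamma\preceq G+K^m\gamma,\qquad \gamma_2\preceq(G\otimes\gamma)(1+X)+(K^m\otimes1)\gamma_2,\qquad G=\sum_{j=1}^mK^j. \tag{11}$$
For $\mu<0$ and $m\to\infty$ this is the known domination by the ideal gas [14]. Stopping at finite $m$ makes it useful for positive $\mu$ as well.

The functional $\Lambda_0$ respects $\preceq$, because $\delta(p_1-p_2)=\int\frac{dr}{2\pi}e^{ir(p_1-p_2)}$ is a positive superposition of translations. Let $\tilde n(r)={\rm Tr}\,e^{irp}\gamma\ge0$. The Cauchy–Schwarz inequality for the operator $\sum_ie^{irp_i}$ gives
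$${\rm Tr}\,e^{ir(p_1-p_2)}\gamma_2\ge\max[\tilde n(r)^2-N,\,0]. \tag{12}$$

Suppose first that $\tau<1$. Take $m=\lceil T\rceil$, so that $s=m/T\in[1,2]$. Equation (10) and positivity of the axial potential give $K^m\preceq e^{C\eta}e^{-sh_\perp}e^{-sp^2/2}$. Equations (7) and (10) give ${\rm Tr}\,G\le(\tau^3+C\eta)N$. The trace of the first inequality in Eq. (11) therefore implies
$$\int n(k)e^{-k^2/2}dk=\int\frac{dr}{\sqrt{2\pi}}\,\tilde n(r)e^{-r^2/2}\ge cN.$$
By Cauchy–Schwarz and Eq. (12), both $\mathcal D$ and $\mathcal G$ are at least $cN^2$.

The term containing $G$ is much smaller. By Mehler's formula, the axial momentum density of $e^{-sh}$ is at most $(1+1/s)^2/(\epsilon\sqrt{2\pi s})$. That of $G$ is thus at most $CT^{5/2}/\epsilon\le CNT^{-1/2}$. The exchange term does not exceed the direct term, since at each $k$ it is the trace of a product of two positive transverse operators. Hence $\Lambda_0[(G\otimes\gamma)(1+X)]\le CN^2T^{-1/2}$.

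Put $\mathcal G_Q=\Lambda_0[(Q\otimes1)\gamma_2]$. The operator $e^{-sh_\perp}e^{-sp^2/2}$ is at most $1-Q/2$ and commutes with $\delta(p_1-p_2)$, while $\gamma_2$ is a positive operator. Applying $\Lambda_0$ to Eq. (11) gives
$$\mathcal G\le CN^2T^{-1/2}+e^{C\eta}\big(\mathcal G-\tfrac12\mathcal G_Q\big). \tag{13}$$
It follows that $\mathcal G_Q\le C\eta\,\mathcal G$. The same argument applies to $\mathcal D$, starting from $\gamma\otimes\gamma\preceq G\otimes\gamma+K^m\gamma\otimes\gamma$.

Both normalized transverse pair states thus have weight $1-O(\eta)$ on $\varphi\otimes\varphi$, and lie within $O(\eta^{1/2})$ of it in trace norm. The left side of Eq. (4) equals $\int|\pi_{\mathcal G}-\pi_{\mathcal D}|$, so Eq. (4) follows.

Suppose next that $\tau>1$. Let $\Gamma_0$, $\gamma_0$, $n_0$ and $\mathcal D_0$ refer to the ideal gas at the same $\mu\le-cT$. Equation (11) gives $\gamma\preceq\gamma_0$ and $\gamma_2\preceq(\gamma_0\otimes\gamma_0)(1+X)$. The series $\gamma_0=\sum_jK^j$ converges geometrically, so
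$$N\le{\rm Tr}\,\gamma_0\le CN,\qquad \|\gamma_0\|\le C,\qquad \sup n_0\le CNT^{-1/2}.$$
Each term has mean $p^2$ between $T/j$ and $2T$, whence $\mathcal D_0\ge cN^2T^{-1/2}$. The transverse operator $\gamma_0(k,k)$ has norm at most $CT^{1/2}/\epsilon$, so the exchange term is at most $CN^2T^{-5/2}$. Thus $\mathcal G\le\mathcal D_0(1+CT^{-2})$.

To bound $\mathcal D$ from below, use $\Gamma_0$ as a trial state. It shows that the relative entropy satisfies $S(\Gamma\|\Gamma_0)\le\beta\langle V\rangle_0\le CNT^{-5/2}$. Write $\hat A=\sum_iA_i$ for any one-body operator $A$. For $0\le A\le1$ and $0<t\le1$,
$$-t\,{\rm Tr}\,A\gamma-S(\Gamma\|\Gamma_0)\le\ln\langle e^{-t\hat A}\rangle_0=-\ln\det[1+\gamma_0(1-e^{-tA})]\le-t\,{\rm Tr}\,A\gamma_0+Ct^2N.$$
The choice $A=n_0(p)/\sup n_0$, $t=1/T$ gives $\int n_0n\ge\mathcal D_0(1-C/T)$. By Cauchy–Schwarz, $\mathcal D\ge\mathcal D_0(1-C/T)$, and hence $B\le1+C/T$.

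For the opposite bound, integrate Eq. (12) over $|r|\le1$. The part of $2\pi\mathcal D=\int\tilde n^2$ that is omitted is at most $N\int r^2\tilde n_0(r)\,dr\le CN^2T^{-3/2}$. Thus $B\ge1-C/T$, which completes (B).

It remains to prove (C). We bound the local density, deduce that off-diagonal correlations decay, and show that extensive observables do not fluctuate. Constants may now depend on $v$, $T$ and $N\epsilon$, but not on $\epsilon$. The trial state above bounds $\mu$ by such a constant $\bar\mu$, whatever the size of $\chi$. Let $N_a$ count the atoms in the slab $a\le z<a+1$, with $a$ an integer, and let $\|Y\|_j=\langle|Y|^j\rangle^{1/j}$.

For the local density we use localization in Fock space [15]. Split each atom between two copies of space with amplitudes $\cos\vartheta(z)$ and $\sin\vartheta(z)$, and let $\Gamma_1,\Gamma_2$ be the reduced states of the copies. Entropy is subadditive, and the interaction between the copies is non-negative. The grand potential $\Omega[\Gamma]={\rm Tr}\,\mathcal H\Gamma-TS(\Gamma)$ therefore satisfies
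$$\Omega[\Gamma_1]+\Omega[\Gamma_2]\le\Omega[\Gamma]+\tfrac12\big\langle\widehat{\vartheta'^2}\big\rangle. \tag{14}$$
This also holds if $\mathcal H$ is replaced by $\mathcal H-\hat u$ with $0\le u(z)\le T+2$, and we allow this for the moment.

Choose the slab with the largest mean occupation $M$. Set $\vartheta=0$ on it, and let $\vartheta$ rise linearly to $\pi/2$ across its two neighbours. Since $\Gamma$ minimizes $\Omega$, Eq. (14) gives $\Omega[\Gamma_1]\le3M$.

On the other hand, $\Gamma_1$ holds at least $M$ atoms on average and lives in a slab of thickness 3. Let $Z_{\rm slab}$ be the partition function of that slab with hard walls, no axial trap, and chemical potential $\bar\mu+T+6$. It is finite by the property of $v$ noted above, and $\Omega[\Gamma_1]\ge4M-T\ln Z_{\rm slab}$. Hence $M\le\bar M=T\ln Z_{\rm slab}$ for all admissible $u$. Convexity of the logarithm of the partition function then gives
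$${\rm Tr}\,e^{-\beta(\mathcal H-\hat u)}\le Z\exp\Big(\beta\bar M\sum_a\sup_{[a,a+1)}u\Big). \tag{15}$$

For the decay of correlations we adapt the complex rotation method of Refs. [16,17]. For bounded Lipschitz functions $\theta(z)$ and $f(z)\ge0$, we claim that
$$\big\|e^{\hat f-\hat\theta}e^{-\beta\mathcal H}e^{\hat\theta}\big\|_{\rm tr}\le{\rm Tr}\,e^{-\beta(\mathcal H-\hat u)},\qquad u=Tf+f'^2+\theta'^2. \tag{16}$$
To see this, work at fixed atom number and put $\Phi_t=e^{t\hat f-\hat\theta}e^{-t\beta\mathcal H}e^{\hat\theta}\Phi_0$ for $0\le t\le1$. Conjugation lowers the real part of the kinetic energy by $\frac12(tf'-\theta')^2$ per atom. Hence
$$\frac{d}{dt}\|\Phi_t\|^2\le-2\beta\langle\Phi_t,(\mathcal H-\hat u)\Phi_t\rangle.$$
Apply the same inequality to antisymmetrized products of $j$ vectors. It bounds the product of the $j$ largest singular values by $e^{-\beta(\lambda_1+\dots+\lambda_j)}$, where $\lambda_i$ are the lowest eigenvalues of $\mathcal H-\hat u$. Weyl's majorization inequality turns these bounds on products into the bound on sums in Eq. (16).

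Now let $\mathcal X=\sum_iA_i$ or $\sum_{i\ne j}A_iA'_j$. Here $A$ and $A'$ have norm at most 1, and each carries atoms from a source slab to a target slab, both of unit thickness. Suppose that every target is at least a distance $d$ from every source.

Choose $\theta=\kappa\max[0,d-{\rm dist}(z,\text{targets})]$ with $\kappa=\min(1,T/8\bar M)$. Let $f$ equal 1 on all sources and targets and fall to 0 with unit slope. Then $e^{\hat\theta}\mathcal Xe^{-\hat\theta}$ equals $e^{\kappa d}\mathcal X$ or $e^{2\kappa d}\mathcal X$. Also $\|\mathcal Xe^{-\hat f}\|\le\sup_{n}n^2e^{-n}<1$. Since $\theta'$ is supported on at most four intervals of total length at most $4d$, Eqs. (15) and (16) give
$$|\langle\mathcal X\rangle|\le Ce^{-\kappa d+4\beta\bar M\kappa^2d}\le Ce^{-\kappa d/2}. \tag{17}$$
In particular, the block of $\gamma$ between slabs $a$ and $a'$ has norm at most $Ce^{-c|a-a'|}$. Summing over $a'$ proves $\|\gamma\|\le C$.

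Taking $\theta=0$ instead gives $\langle e^{N_a}\rangle\le C$. Let $1_a$ be the indicator of slab $a$. The inequality $\gamma\preceq K(1+\gamma)$ and Mehler's formula give
$$\langle N_a\rangle\le{\rm Tr}\,1_aK+\bar M\sum_{a'}\|1_aK1_{a'}\|\le Ce^{-c\epsilon^2a^2}.$$
Interpolating between these two bounds,
$$\|N_a\|_4\le Cb_a,\qquad b_a=e^{-c\epsilon^2a^2}, \tag{18}$$
where $c$ may be reduced as we go.

We next consider fluctuations. Let $\psi(z)=\int\varphi\,\Psi\,d^2x_\perp$ be the field of the transverse ground state, and define
$$L_q(r)=\int dz\,e^{-i\epsilon qz}\psi^\dagger(z+r)\psi(z),\qquad \bar L_q(r)=\langle L_q(r)\rangle.$$
We claim that, for fixed $q$ and $r$,
$$\|L_q(r)-\bar L_q(r)\|_2=o(N). \tag{19}$$
The argument is a form of Landau's domain-wall argument [18]: cutting a one-dimensional system costs only a bounded free energy.

Let $\vartheta$ rise from 0 to $\pi/2$ across slab $a$. Translate $\Gamma_2$ to the right by a fixed integer $D$ that exceeds the range of $v$ by at least 1. By Eq. (18) this costs a trap energy of at most $C\epsilon^2\sum_{a'}(|a'|+1)b_{a'}\le C$. The two parts now have disjoint supports and do not interact, so their product is a state $\tilde\Gamma_a$ of the original gas. Equation (14) gives
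$$S(\tilde\Gamma_a\|\Gamma)=\beta(\Omega[\tilde\Gamma_a]-\Omega[\Gamma])\le C. \tag{20}$$

Let $A=P\cos rp$ or $P\sin rp$. For $I=[a,a+\ell)$, with integer $\ell\le1/\epsilon$, define
$$A_{a,\ell}=\ell^{-1}\,\widehat{1_IA1_I},\qquad Y_a=A_{a-\ell,\ell}-A_{a+D+1,\ell}.$$
The two terms of $Y_a$ commute. In $\tilde\Gamma_a$ they are independent, and are distributed as $A_{a-\ell,\ell}$ and $A_{a+1,\ell}$ are in $\Gamma$. Thus ${\rm Var}\,A_{a-\ell,\ell}\le\langle Y_a^2\rangle_{\tilde\Gamma_a}$, and $Y_a$ has a bounded fourth moment in $\tilde\Gamma_a$.

If $x=\|Y_a\|_2^2<1$, the event $|Y_a|>x^{1/4}$ has probability at most $x^{1/2}$ in $\Gamma$. By Eq. (20) and monotonicity of relative entropy, its probability in $\tilde\Gamma_a$ is at most $C/\ln(1/x)$. Therefore
$${\rm Var}\,A_{a-\ell,\ell}\le x^{1/2}+C[\ln(1/x)]^{-1/2}. \tag{21}$$

There is always a scale $\ell$ at which $x$ is small for most $a$. By Eq. (18), $E(\ell)=\epsilon\sum_a\|A_{a,\ell}\|_2^2$ is bounded. Joining two intervals, or shifting one by $D+1$, changes these averages only by boundary terms of norm $O(b_a/\ell)$. The parallelogram law then gives
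$$E(\ell)-E(2\ell)=\frac\epsilon4\sum_a\|Y_a\|_2^2+O(1/\ell).$$
Sum this over $\ell=2^J,\dots,2^{2J-1}$. For one of these scales, $\epsilon\sum_a\|Y_a\|_2^2\le C/J$.

At that scale, any threshold $x_0$ is exceeded by $\|Y_a\|_2^2$ for at most $C/(\epsilon Jx_0)$ values of $a$. We use Eq. (21) for the other values and ${\rm Var}\,A_{a,\ell}\le Cb_a^2$ throughout. It follows that $\epsilon\sum_a({\rm Var}\,A_{a,\ell})^{1/2}\to0$ when first $\epsilon\to0$ and then $J\to\infty$.

Finally, the one-body operators underlying $\sum_ae^{-i\epsilon qa}A_{a,\ell}$ and $\widehat{Ae^{-i\epsilon qz}}$ differ in norm by $O(1/\ell+\epsilon\ell)$. The operator $L_q(r)$ is a linear combination of the latter for the two choices of $A$, so Eq. (19) follows.

We can now evaluate the correlation function. A Fourier transformation gives
$$2\pi\Lambda_\Delta\big((P\otimes P)\gamma_2\big)=\int dr\,dr'\,e^{i\Delta r}W(r,r'),$$
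$$W(r,r')=\int dz\,\langle\psi^\dagger(z+r)\psi^\dagger(z+r')\psi(z+r+r')\psi(z)\rangle. \tag{22}$$
The function $W$ is non-negative and symmetric. Let $W_{aa'}(r)$ be the part of $\int W\,dr'$ in which the two annihilation points lie in slabs $a$ and $a'$. By Cauchy–Schwarz and Eq. (18), $W_{aa'}\le C(b_ab_{a'})^{1/2}$. If $W_{aa'}$ includes points with $|r'|\ge|r|$, then Eq. (17) applies with $d=|r|-2$.

Taking the geometric mean of these two bounds and using the symmetry of $W$, we find that the region $|r|,|r'|>R$ contributes at most $CN^2e^{-cR}$. The square $|r|,|r'|\le R$ requires $|a-a'|\le2R+1$ and contributes only $O(N)$. Likewise $|\bar L_q(r)|\le CNe^{-c|r|}$.

What remains are the two strips $|r|\le R$ and $|r'|\le R$. Integrating along each at $\Delta=\epsilon q$ gives
$$\int dr'\,W=\langle:\!L_0(r)^\dagger L_0(r)\!:\rangle,\qquad \int dr\,e^{i\epsilon qr}W=\langle:\!L_q(r')^\dagger L_q(r')\!:\rangle.$$
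Normal ordering subtracts ${\rm Tr}\,P\gamma\le N$. By Eq. (19), the two expressions therefore equal $|\bar L_0(r)|^2$ and $|\bar L_q(r')|^2$ up to $o(N^2)$. Both are bounded by $CN^2$, so dominated convergence applies. Letting $\epsilon\to0$ and then $R\to\infty$,
$$2\pi\Lambda_{\epsilon q}\big((P\otimes P)\gamma_2\big)=\int dr\,\big[e^{i\epsilon qr}|\bar L_0(r)|^2+|\bar L_q(r)|^2\big]+o(N^2).$$
By Plancherel's theorem this is Eq. (5), and the proof is complete.

The step in Eq. (6) has a simple origin. Transversely excited atoms are spread over axial momenta of order $T^{1/2}$, whereas condensed atoms occupy a range of order 1 or less. Selecting pairs of equal axial momentum thus filters out the thermal cloud. The condensate fraction rises continuously below $T^{(0)}_{\rm 3D}$, but the pairs that produce the HBT peak are transversely coherent at every fixed $\tau<1$.

Our results also constrain the axial width of the peak. The area under the exchange term in Eq. (5) is ${\rm Tr}(P\gamma P)^2\le CN$, and its height for $\tau<1$ and small $\eta$ is at least $cN^2$. Their ratio is at most of order $\epsilon$, the inverse length of the cloud, as the local density approximation predicts [7]. An inverse phase coherence length, which Ref. [3] used as a rough estimate, does not vanish with $\epsilon$ and so cannot set this width in a long trap.

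The theory has limits. It assumes a bounded repulsive potential, the grand canonical ensemble and ballistic expansion. We have not evaluated the constants, and Eq. (5) comes with no rate in $\epsilon$. The condensed clouds of Ref. [3] had $k_BT\approx\hbar\omega_\perp$, outside the regime of (A) and (B), and we do not explain the factor of four by which their axial correlation length exceeded the ideal-gas value.

In conclusion, we have established transverse condensation in an interacting, harmonically trapped Bose gas, together with the correlations that identify it. In a long trap, the transversely integrated bunching amplitude steps from 1 to 2 at the transition. Below it the correlation function is flat across the cloud, although no single mode is macroscopically occupied. Locating the transition therefore requires only axial resolution, and no model of the condensed band.

---

[1] N. J. van Druten and W. Ketterle, Phys. Rev. Lett. **79**, 549 (1997).

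[2] M. Beau and V. A. Zagrebnov, arXiv:1002.1242; W. J. Mullin and A. R. Sakhel, arXiv:1012.2850.

[3] W. RuGway, A. G. Manning, S. S. Hodgman, R. G. Dall, T. Lamberton, K. V. Kheruntsyan, and A. G. Truscott, arXiv:1308.2095. For higher-order correlations of the same state, see R. G. Dall *et al.*, arXiv:1403.2831.

[4] J. Armijo, T. Jacqmin, K. Kheruntsyan, and I. Bouchoule, Phys. Rev. A **83**, 021605 (2011).

[5] M. C. Garrett, T. M. Wright, and M. J. Davis, Phys. Rev. A **87**, 063611 (2013).

[6] I. Bouchoule, M. Arzamasovs, K. V. Kheruntsyan, and D. M. Gangardt, Phys. Rev. A **86**, 033626 (2012).

[7] B. Fang, A. Johnson, T. Roscilde, and I. Bouchoule, arXiv:1505.04675.

[8] E. H. Lieb, R. Seiringer, and J. Yngvason, arXiv:math-ph/0305025.

[9] A. Sütő, arXiv:cond-mat/0311658.

[10] A. Deuchert, R. Seiringer, and J. Yngvason, arXiv:1803.05180.

[11] A. Deuchert, M. Napiórkowski, and B. Ruba, arXiv:2609.12804.

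[12] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[13] C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[14] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Sec. 6.3; R. Seiringer and D. Ueltschi, arXiv:0904.0050.

[15] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[16] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[17] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[18] For rigorous classical versions, see B. Simon and A. D. Sokal, J. Stat. Phys. **25**, 679 (1981).
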